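# A one-page proof of the square-root bound for the vanishing order of solutions of Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normalized solution of $\Delta u=Vu$ with $\|V\|_{W^{1,\infty}}\le M$ vanishes to order at most $C\sqrt M$. We prove this theorem of Bakri and Zhu by writing the equation as a damped oscillator in the radial variable and differentiating its energy once. The only estimate we quote is the gradient estimate for Poisson's equation. A small modification also gives Zhu's theorems on $(-\Delta)^mu=Vu$.

## 1. Introduction

Write $B_r(x)\subset\mathbb R^n$ for the open ball, and $B_r=B_r(0)$. As in [Z1], solutions and potentials are real-valued.

**Theorem 1.** *Let $M\ge1$ and let $\Delta u=Vu$ in $B_{10}$, where*
$$|V|\le M,\qquad |\nabla V|\le M,\qquad |u|\le C_0,\qquad \sup_{B_1}|u|\ge1 .$$
*There is a constant $C=C(n)$ such that*
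$$\sup_{B_r(x_0)}|u|\ \ge\ r^{\,C(\sqrt M+\log C_0)}\qquad\text{for all } |x_0|\le1,\ \ 0<r\le\tfrac12 .$$
*In particular, the vanishing order of $u$ at $x_0$ is at most $C(1+\log C_0)\sqrt M$.*

This is the main theorem of Zhu [Z1, Theorem 1], together with the quantitative lower bound obtained in its proof. Here the dependence on $C_0$ is explicit. Section 4 treats centres outside $\overline{B_1}$.

### Previous results and proofs

Donnelly and Fefferman [DF] proved the square-root bound for Laplace eigenfunctions. Kukavica [K1] obtained a bound linear in $\|V\|_{C^1}$. The square-root bound for variable potentials has been reached by three routes.

* **Carleman estimates.** Bakri [B] treats $C^1$ potentials on compact manifolds. He proves a Carleman estimate, applies it to cut-off solutions, and derives three-ball and doubling inequalities.

* **Weighted frequency functions.** Zhu [Z1] proves almost monotonicity of a frequency function with Kukavica's weight $(r^2-|x|^2)^\alpha$ from [K2]. He then removes the weight, optimizes in $\alpha$, derives three-ball inequalities in $L^2$ and $L^\infty$, and iterates along a chain of balls. Davey [Dv] gives an economical form of the frequency computation and extends it to bounded potentials. Teng, Wang and Zhu have extended the result to Hölder potentials; see the account in [BG].

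* **Lifting.** Liu, Tian and Yang [LTY], in work on the Dirichlet problem, pass to $u(x)e^{\sqrt\lambda\,t}$ with $\lambda=\|V\|_{W^{1,\infty}}$. They prove that a frequency function of this lift is monotone, deduce doubling inequalities, and combine them with a De Giorgi estimate.

For potentials that are only bounded, the exponent is $2/3$ instead of $1/2$, by Bourgain and Kenig [BK].

### What is new

The contribution is the proof, which is all of Section 2. It consists of one substitution and one integration by parts on the sphere, followed by a bound on two boundary terms. It uses no frequency function, logarithmic convexity, extra variable, cutoff function or chain of balls. No Carleman estimate or three-ball theorem has to be established first. The derivative of $V$ enters in a single pointwise inequality, $-2k^2+24M\le-k^2$, which also explains the square root.

The ingredients have precedents. Energies on spheres go back to Kato [Ka]. Cardoso and Vodev [CV] and Datchev [Da] use them, after conjugation by a weight, to prove resolvent estimates. Our weight is of the usual Carleman type, as in [DF, B], and absorbing the outer error by a large parameter is also standard in that method. The saving comes from applying the energy identity to the solution itself on an annulus. In the variable $\log r$, every interior term then has the right sign.

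## 2. Proof of Theorem 1

Constants $C$ depend only on $n$. Since $V$ is Lipschitz, $u$ is $C^2$. We use the gradient estimate for Poisson's equation [GT, Theorem 3.9]:
$$|\nabla u(x)|\le C\Big(\delta^{-1}\sup_{B_\delta(x)}|u|+\delta\sup_{B_\delta(x)}|\Delta u|\Big).\tag{1}$$

Translate $x_0$ to the origin. The equation and the upper bounds then hold in $B_8$, and $|u(y)|\ge1$ at some point with $|y|\le2$. Put $\mu(r)=\sup_{B_r}|u|$. Let $k\ge5\sqrt M$ be a parameter, to be fixed at the end.

**Step 1. A decreasing energy.** Use polar coordinates $x=r\omega$, with $\omega$ in the unit sphere $S$, and set $D=r\partial_r$. Then
$$r^2\Delta=D^2+(n-2)D+\Delta_S .$$
(If $n=1$, the angular derivatives are zero.) For $0<r\le4$ write
$$u=\varphi w,\qquad \varphi(r)=(r/3)^{5k}e^{k(3-r)},\qquad p=\frac{D\varphi}{\varphi}=k(5-r)\in[k,5k].$$
Since $D(\varphi w)=\varphi\,(D+p)w$, the equation becomes
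$$D^2w+a\,Dw+\Delta_Sw+qw=0,\tag{2}$$
where $a=2p+n-2$ and $q=p^2+(n-2)p-kr-r^2V$. We have $a\ge k>0$ and, almost everywhere,
$$\partial_rq=-k(2p+n-1)-2rV-r^2\partial_rV\ \le\ -2k^2+24M\ \le\ -k^2 .$$

Thus (2) is a damped oscillator with decreasing stiffness. Its energy
$$E(r)=\int_S\big(|Dw|^2-|\nabla_Sw|^2+q|w|^2\big)\,d\omega$$
is locally Lipschitz in $r$. Differentiate, integrate by parts on $S$, and use (2):
$$\begin{aligned}
rE'&=\int_S\Big(2Dw\cdot(D^2w+\Delta_Sw+qw)+r(\partial_rq)|w|^2\Big)d\omega\\
&=\int_S\Big(-2a|Dw|^2+r(\partial_rq)|w|^2\Big)d\omega\ \le\ -rk^2\int_S|w|^2d\omega .
\end{aligned}\tag{3}$$

**Step 2. The size of the energy.** We have $|\Delta u|\le k^2|u|$. So (1) with $\delta=r/k$ gives
$$r|\nabla u|\le Ck\,\mu(2r)\quad\text{on }\overline{B_r},\qquad 0<r\le4.\tag{4}$$
Since $\varphi\,Dw=r\partial_ru-pu$, $\ \varphi|\nabla_Sw|\le r|\nabla u|$ and $|q|\le Ck^2$, it follows that
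$$|E(r)|\le Ck^2\,\frac{\mu(2r)^2}{\varphi(r)^2}.\tag{5}$$

**Step 3. Conclusion.** Let $0<s\le1$. The function $\varphi$ increases and $\varphi(3)=1$, so $|u|\le|w|$ for $r\le3$. Integrating (3) over $s\le r\le4$ therefore gives
$$\int_{B_3}|u|^2\,dx\le C\mu(s)^2+3^{n-1}\,\frac{E(s)-E(4)}{k^2}.$$

On the right we use (5), together with $\varphi(s)\ge(s/3)^{5k}$ and $\varphi(4)^2=\big((4/3)^{10}e^{-2}\big)^k\ge2^k$. On the left, (4) gives $|\nabla u|\le CkC_0$ in $B_4$, so $|u|\ge\frac12$ on a ball of radius $1/(CkC_0)\le1$ about $y$. Hence, for some $C_1=C_1(n)$,
$$(kC_0)^{-n}\le C_1\Big((3/s)^{10k}\mu(2s)^2+2^{-k}C_0^2\Big).\tag{6}$$

Now fix $k=A(\sqrt M+\log C_0)$, with $A=A(n)\ge5$ so large that
$$2^k\ge2C_1k^nC_0^{\,n+2}.$$
This is possible because $k\ge A$ and $1\le C_0\le e^{k/A}$. The left side of (6) is then at least $2C_12^{-k}C_0^2$, so
$$\mu(2s)^2\ge2^{-k}(s/3)^{10k}\ge(s/4)^{10k}.$$
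For $r=2s\le\frac12$ this gives $\mu(r)\ge(r/8)^{5k}\ge r^{20k}$, which is the asserted bound. If $u$ vanishes to order $l$ at the origin, then $\mu(r)=O(r^l)$, and so $l\le20k$. ∎

## 3. The higher-order theorems

Zhu [Z1] also proves two theorems on $(-\Delta)^mu=Vu$ with $|V|\le M$. One is the vanishing-order bound $CM$ when $n\ge4m$. The other is strong unique continuation. Both follow once we use the damping term that was discarded in (3).

**Proposition 2.** *Let $V$ be a real scalar function with $|V|,|\nabla V|\le M$ in $B_8$, where $M\ge1$. Let $u\in H^2_{\rm loc}(B_8;\mathbb R^N)$ satisfy*
$$|\Delta u-Vu|\le K|u|,\qquad |u|\le C_0,\qquad \sup_{B_2}|u|\ge1 .$$
*Then, with $C=C(n,N)$,*
$$\sup_{B_r}|u|\ge r^{\,C(\sqrt M+K^{2/3}+\log C_0)}\qquad\text{for }0<r\le\tfrac12 .$$

*Proof.* Since $\Delta u$ is bounded, $u$ is $C^1$, and (1) remains true by mollification. Repeat Section 2 with the additional requirement $k\ge4K^{2/3}$. We still have $|\Delta u|\le(M+K)|u|\le k^2|u|$, so Step 2 is unchanged.

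Equation (2) acquires a right side $f$ with $|f|\le Kr^2|w|$. The identity in the second line of (3) acquires the term $2f\cdot Dw$. It holds after integration in $r$, as one sees by approximating $w$ by smooth functions in $C^1\cap H^2$ on annuli. Since $a\ge k$, $r\le4$ and $k^3\ge64K^2$,
$$2f\cdot Dw-2a|Dw|^2\le\frac{|f|^2}{2k}\le\frac{K^2r^4}{2k}|w|^2\le\frac{rk^2}{2}|w|^2 .$$
So the final inequality in (3) holds with $k^2/2$ in place of $k^2$. Step 3 now applies with $k=A(\sqrt M+K^{2/3}+\log C_0)$. ∎

The case $V=0$ is the bound of Bourgain and Kenig [BK].

For higher-order equations we use standard interior regularity [ADN]. If $V$ is locally bounded, an $L^2_{\rm loc}$ solution of $(-\Delta)^mu=Vu$ lies in $W^{2m,t}_{\rm loc}$ for every $t<\infty$. The interior $W^{2m,t}$ estimate with $t>n$, Sobolev embedding and scaling give the analogue of (1):
$$\delta^j|\nabla^ju(x)|\le C(n,m)\Big(\sup_{B_\delta(x)}|u|+\delta^{2m}\sup_{B_\delta(x)}|\Delta^mu|\Big),\qquad 0\le j<2m.\tag{7}$$

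**Theorem 3.** *Let $n,m\ge1$.*

*(a) Let $(-\Delta)^mu=Vu$ in $B_{10}$, with $|V|\le M$, $M\ge1$, $|u|\le C_0$ and $\sup_{B_1}|u|\ge1$. Then, with $C=C(n,m)$,*
$$\sup_{B_r(x_0)}|u|\ge r^{\,C(M^{2/(3m)}+\log C_0)}\qquad\text{for all }|x_0|\le1,\ \ 0<r\le\tfrac12 .$$

*(b) Let $(-\Delta)^mu=Vu$ in a connected open set $\Omega$, with $V\in L^\infty_{\rm loc}(\Omega)$. Suppose that for some $x_0\in\Omega$ we have $\int_{B_r(x_0)}u^2=O(r^l)$ for every $l$. Then $u\equiv0$.*

Part (a) contains [Z1, Theorem 2], and part (b) is [Z1, Theorem 3]. We claim no novelty for the improved exponent in (a); see [Z2] and, for $m=2$, [TWZ].

*Proof.* (a) Translate $x_0$ to the origin, so that $u$ is defined in $B_9$. Put $K=M^{1/m}$ and
$$U=\big(u,\ K^{-1}\Delta u,\ \dots,\ K^{1-m}\Delta^{m-1}u\big).$$
Then $|\Delta U|\le K|U|$ and $\sup_{B_2}|U|\ge1$. For $0<\rho\le1$, estimate (7) with $\delta=\rho K^{-1/2}$ gives
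$$|U(x)|\le C\rho^{-2m}\sup_{B_\rho(x)}|u|,\qquad x\in B_8 .$$
Taking $\rho=1$ shows that $|U|\le CC_0$ in $B_8$. So Proposition 2 applies to $U$, with zero potential and with $1$ in place of $M$. Taking $\rho=r/2$ then gives
$$\sup_{B_r}|u|\ge C^{-1}(r/2)^{2m}\sup_{B_{r/2}}|U|\ge r^{\,C'(K^{2/3}+\log C_0)}.$$

(b) Let $Z$ be the set of $z\in\Omega$ such that $\sup_{B_r(z)}|u|=O(r^l)$ for every $l$. We first check that $x_0\in Z$.

Near $x_0$ the function $u$ has some Lipschitz constant $L>0$, and $u(x_0)=0$. For $y$ near $x_0$, we have $|u|\ge|u(y)|/2$ on the ball about $y$ of radius $|u(y)|/(2L)\le|y-x_0|/2$. Therefore
$$|u(y)|^{n+2}\le CL^n\int_{B_{2|y-x_0|}(x_0)}u^2 ,$$
and so $x_0\in Z$.

Now suppose $z\in Z$ and $\overline{B_{10R}(z)}\subset\Omega$. Then $u=0$ in $B_R(z)$, since otherwise a multiple of $u(z+R\,\cdot)$ would contradict (a). Thus $B_R(z)\subset Z$ for every such $z$ and $R$. It follows that $Z$ is open and closed in $\Omega$. Hence $Z=\Omega$ and $u\equiv0$. ∎

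## 4. Two remarks on Theorem 1

**Other centres.** Like [Z1], we took centres in the unit ball. The bound extends to every compact subset of $B_{10}$. Fix $0<\eta\le\frac12$ and put $\Lambda=\sqrt M+\log C_0$.

Suppose that $|z|\le10-10\eta$ and $\sup_{B_\eta(z)}|u|\ge e^{-b\Lambda}$ for some $b\ge0$. Theorem 1, applied to $e^{b\Lambda}u(z+\eta\,\cdot)$, gives
$$\sup_{B_{\eta r}(z')}|u|\ge r^{\,b'\Lambda}\qquad\text{for }|z'-z|\le\eta,\ \ 0<r\le\tfrac12,$$
with $b'=b'(n,b)$. In particular $\sup_{B_\eta(z')}|u|\ge e^{-b'\Lambda}$, so the step can be repeated from $z'$.

Start with $b=0$ at a point of $\overline{B_1}$ where $|u|\ge1$. Any point of $\overline{B_{10-10\eta}}$ is reached along a segment in at most $1+11/\eta$ steps. The vanishing order there is therefore at most $C(n,\eta)\Lambda$.

**Sharpness.** For $n\ge2$, both terms in $\sqrt M+\log C_0$ are needed. The polynomial $P=\operatorname{Re}(x_1+ix_2)^l$ vanishes to order $l$ at the origin, and satisfies the hypotheses with $V=0$ and $C_0=10^l$. The function $Pe^{l(1-|x|^2)/2}$ vanishes to the same order. It satisfies the hypotheses with $C_0=1$ and $V=l^2|x|^2-l(2l+n)$, so one can take $M=C(n)l^2$.
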